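\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,tikz-cd,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remq}[thm]{Remark}
\newenvironment{restate}[1]{\par\medskip\noindent\textbf{Theorem \ref{#1}.}\itshape}{\par\medskip}
\numberwithin{equation}{section}

\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Cub}{\mathbf{Cub}}
\newcommand{\Seg}{\mathbf{Seg}}
\newcommand{\K}{\mathbf K}
\newcommand{\GG}{\mathbb G}
\newcommand{\II}{\mathbb I}
\newcommand{\OO}{\mathbb O}
\newcommand{\NN}{\mathbb N}
\newcommand{\kk}{\mathbf k}
\newcommand{\bl}{\mathbf l}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Map}{Map}
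\DeclareMathOperator{\Gr}{Gr}

\title{Weak cubical $(\omega,p)$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend to weak higher categories the equivalence between strict cubical and globular $(\omega,p)$-categories, due to Al-Agl, Brown and Steiner for $p=\omega$ and to Lucas for all $p$. Weak cubical $\omega$-categories with connections are defined as Segal presheaves of spaces on an elementary category of posets. We prove that they are equivalent to Segal $\Theta$-spaces, compatibly with invertibility and completeness.

We then show that in the complete case the connections need not be given: $(\infty,p)$-categories are equivalent to complete cubical $(\omega,p)$-categories in which connections merely exist. This fails without completeness. On the way we determine the image of the cubes functor in every dimension. As an application, we show that the Gray tensor product is freely generated by an interval subject to a single two-dimensional condition.
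\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Cubical and globular higher categories}

\subsubsection*{The strict theory}

A strict $\omega$-category can be described by its globes or by its cubes. Besides faces, degeneracies and compositions, the cubical description uses the connections $\Gamma_i^\pm$, which turn an edge round a corner. Brown and Higgins developed it for $\omega$-groupoids \cite{BH81}, and Al-Agl, Brown and Steiner proved that the two descriptions agree for $\omega$-categories \cite{ABS02}. Lucas found the cubical meaning of invertibility, and obtained an equivalence between strict cubical and globular $(\omega,p)$-categories for every $p$ \cite[Theorem 4.1.3]{L16}. In these theorems the cubical side is defined without reference to the globular one. Their content is that a few elementary operations generate all the ways of pasting cells in a cube.

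\subsubsection*{Weak cubical models}

Weak higher categories have a model in marked cubical sets, where composition is given by fillers \cite{CKM,DKM}. Among models without markings, Campion proved that the lax cubes are dense in weak $\omega$-categories \cite{C22}. Gepner and Heine described the image of the resulting nerve by conditions that decompose cubes into globes \cite{GH26}. The result closest to ours is that of Keidar and Neuhauser \cite{KN26}: weak $\omega$-categories are the Segal presheaves on the lax grids $[k_1]\otimes\dots\otimes[k_n]$.

In the last three results the indexing category is a \emph{full} subcategory of globular $\omega$-categories. Every pasting operation, including the folding of a cube into a globe, is thus part of the data, together with all its coherences. They do not say whether the elementary cubical operations suffice.

\subsubsection*{The case of weak \texorpdfstring{$(\omega,p)$}{(omega,p)}-categories}

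We show that they do. Let $\GG$ be the category of the posets $[k_1]\times\dots\times[k_n]$ and of the monotone maps that neither duplicate nor permute variables. We call a Segal presheaf of spaces on $\GG$ a \emph{weak cubical $\omega$-category with connections}. Following Lucas, it is an $(\omega,p)$-category if, above dimension $p$, a cube is invertible in a given direction as soon as its shell is.

\begin{restate}{thm:main}
For every $p\in\NN\cup\{\omega\}$, the cubical nerve is an equivalence from weak globular $(\omega,p)$-categories to weak cubical $(\omega,p)$-categories with connections. It preserves and reflects completeness. On set-valued objects it is the equivalence of \cite{ABS02} and \cite{L16}.
\end{restate}

The equivalence of Keidar and Neuhauser follows from this one (Remark \ref{rem:KN}).

\subsection{Connections as a property}

\subsubsection*{Squares}

In a double category, the two connections of an arrow $f$ are squares
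\[
\begin{tikzcd}
x \ar[r,equal]\ar[d,equal]\ar[dr,phantom,"\Gamma^+f"] & x\ar[d,"f"]\\
x\ar[r,"f"'] & y
\end{tikzcd}
\qquad\qquad
\begin{tikzcd}
x \ar[r,"f"]\ar[d,"f"']\ar[dr,phantom,"\Gamma^-f"] & y\ar[d,equal]\\
y\ar[r,equal] & y
\end{tikzcd}
\]
whose two composites are identities. They make the horizontal $f$ a \emph{companion} of the vertical $f$ \cite{BM99,GP04}. Companions are unique up to isomorphism, so under Rezk's completeness condition one expects them to carry no information. For double $\infty$-categories this is confirmed by Loubaton's description of the image of the squares functor \cite{Lou25}; see also \cite{LR25}.

\subsubsection*{Higher dimensions}

The cubes functor $Q_n$ sends an $(\infty,n)$-category to the $n$-uple Segal space of its lax grids. It is fully faithful by \cite{Lou25}, and by \cite{Ab23} for $n=2$. The description of its image for all $n$ is announced as future work in \cite{KN26}. We prove the following.

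\begin{restate}{thm:cubes}
The image of $Q_n$ consists of the complete $n$-uple Segal spaces in which, for any two consecutive directions, every vertical arrow has a companion and every horizontal arrow is a companion.
\end{restate}

The proof refines the folding of \cite{ABS02}. Instead of folding one cube, we fold the whole $n$-uple Segal space, by finitely many steps that each involve only two directions. When all dimensions are present, even the identification of the directions by companions carries no information, and the connections can be removed from the definition.

\begin{restate}{thm:property}
For every $p\in\NN\cup\{\omega\}$, the $\infty$-category of $(\infty,p)$-categories is equivalent to the full subcategory of weak cubical $(\omega,p)$-categories without connections spanned by those that are complete and admit connections.
\end{restate}

To admit connections means only that each cube $x$ has some $\Gamma_i^+x$ and $\Gamma_i^-x$ satisfying the two cancellation laws up to homotopy. No other axiom and no coherence is required, and morphisms are not asked to preserve connections. Example \ref{ex:sharp} shows that completeness cannot be dropped.

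\subsection{The Gray tensor product}

Campion characterised the Gray tensor product by its restriction to the lax cubes, and asked for a characterisation that needs less combinatorics \cite{C23b}. Theorem \ref{thm:property} gives one that mentions only an interval and its square.

\begin{restate}{thm:gray}
Let $\mathcal V$ be a presentably monoidal $\infty$-category. The space of colimit-preserving monoidal functors from $(\infty,\infty)$-categories, with the Gray tensor product, to $\mathcal V$ is equivalent to the space of intervals in $\mathcal V$ that admit connections.
\end{restate}

\subsection{Organisation}

Section \ref{sec:recall} recalls the globular theory and defines weak cubical $\omega$-categories. Section \ref{sec:folding} develops folding, starting from Loubaton's theorem in dimension two, and describes the image of the cubes functor. Section \ref{sec:equivalence} proves the equivalence and then treats invertibility. Section \ref{sec:without} removes the connections and derives the universal property of the Gray tensor product.

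\section{Weak globular and cubical categories}\label{sec:recall}

In this section we state the results we use on globular $\omega$-categories, relate them to multiple Segal spaces, and define the cubical notion. We work with $\infty$-categories throughout. Presheaves take values in spaces, and higher categories are weak unless they are called strict.

\subsection{Globular \texorpdfstring{$\omega$}{omega}-categories}

We use the following facts on Segal spaces \cite{R01}. An arrow in a limit of Segal spaces is invertible if and only if its components are. Fully faithful maps reflect invertibility. A Segal space is \emph{complete} if its degeneracy map is an equivalence from the space of objects to the space of invertible arrows. The completion of a Segal space is fully faithful and surjective on objects.

\begin{defn}
For $n\in\NN\cup\{\omega\}$, an \emph{$n$-category} is a presheaf on Joyal's category $\Theta_n$ that satisfies the Segal condition. These form $\Cat_n$. The restriction $\tau_n:\Cat_\omega\to\Cat_n$ has a fully faithful left adjoint, which we treat as an inclusion, and $\Cat_\omega=\lim_n\Cat_n$.

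Let $D_n$ be the $n$-globe and $\partial D_n$ its boundary. For $C\in\Cat_\omega$ and $n\ge1$, the $(n-1)$-cells and $n$-cells of $C$ are the objects and arrows of a Segal space. An $n$-cell is \emph{invertible} if it is so in this Segal space, and $C$ is an \emph{$(\omega,p)$-category} if all $n$-cells with $n>p$ are invertible. We say that $C$ is \emph{complete} if all these Segal spaces are. The complete $n$-categories form $\Cat_n^c$.
\end{defn}

The set-valued $(\omega,p)$-categories are the strict ones. The complete ones are the $(\infty,p)$-categories of \cite{R10}; for $p=\omega$ they form $\Cat^c_\omega=\lim_n\Cat_n^c$.

\begin{thm}[\cite{GH15,AF18}]\label{thm:completion}
Let $1\le n<\omega$. Every $n$-category $A$ has a map $\kappa:A\to B$ to a complete $n$-category which is surjective on components of the spaces of $n$-cells, and is an equivalence on the spaces of $n$-cells with any given boundary.
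\end{thm}

We refer to \cite{S04} for strong Steiner categories. They are strict $\omega$-categories whose cells are tables of chains in a based chain complex. They include the globes and the posets $[k]$, and are closed under the strict Gray tensor product.

\begin{thm}[Campion \cite{C23a,C23b}]\label{thm:campion}
\leavevmode
\begin{enumerate}
\item There is a biclosed monoidal structure $\otimes$ on $\Cat_\omega$ for which the inclusion of strong Steiner categories is monoidal. Internal homs into a complete object are complete, so that $\otimes$ descends to $\Cat^c_\omega$.
\item If a strong Steiner category is obtained from another by attaching $D_n$ along an injective map from $\partial D_n$, then this strict pushout is a pushout in $\Cat_\omega$.
\end{enumerate}
\end{thm}

For $\kk=(k_1,\dots,k_n)$ we write $\langle\kk\rangle=[k_1]\otimes\dots\otimes[k_n]$, and we put $\square^n=\langle1,\dots,1\rangle$. These are complete $n$-categories. Attaching faces one at a time, we see that the boundary $\partial\square^n$ is the colimit in $\Cat_\omega$ of the proper faces, and that
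\begin{equation}\label{eq:top}
\square^n\simeq\partial\square^n\sqcup_{\partial D_n}D_n .
\end{equation}

\subsection{Multiple Segal spaces}

\begin{defn}
An \emph{$n$-uple Segal space} is a presheaf $X$ on $\Delta^{\times n}$ that is a Segal space in each variable. These form $\Seg_n$. We call $X$ \emph{complete} if it is complete in each variable. For $1\le i<n$, an \emph{$i$-slice} of $X$ is a double Segal space obtained by fixing all variables except those of index $i$ and $i+1$. We write $X_b=X(-,b)\in\Seg_{n-1}$.

Let $\boxtimes$ be the external product of multisimplicial spaces, let $\II^n=\Delta[1]^{\boxtimes n}$, and let $\partial\II^n$ be the union of its proper faces. Maps $\II^n\to X$ are \emph{$n$-cubes} and maps $\partial\II^n\to X$ are \emph{shells}. A map of $n$-uple Segal spaces is \emph{$n$-fully faithful} if it is an equivalence on the spaces of $n$-cubes with any given shell, that is, if it is right orthogonal to $\partial\II^n\to\II^n$.
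\end{defn}

Given $X\in\Seg_n$ and a map $A\to X_0$ in $\Seg_{n-1}$, define $X|_A\in\Seg_n$ by $(X|_A)_b=X_b\times_{X_0^{b+1}}A^{b+1}$. For every presheaf $Y$ we have
\begin{equation}\label{eq:restrict}
\Map(Y,X|_A)\simeq\Map(Y,X)\times_{\Map(Y_0,X_0)}\Map(Y_0,A).
\end{equation}

\begin{defn}
An \emph{augmented functor} is a limit-preserving endofunctor $F$ with a map $F\to\id$. An example is the functor $c$ that sends $X$ to the constant presheaf on $X(0,\dots,0)$. An augmented functor $F$ on $\Seg_{n-1}$ gives two augmented functors on $\Seg_n$:
\[
(F^\sharp X)_b=F(X_b),\qquad F^\flat X=X|_{F(X_0)} .
\]
We define $\Phi_n$ on $\Seg_n$ by $\Phi_0=\id$, $\Phi_1=\id$ and $\Phi_n=\Phi_{n-1}^\sharp\circ c^\flat$. We let $\psi_i$ be the functor that applies $\Phi_2$ to all $i$-slices.
\end{defn}

Call $X\in\Seg_n$ \emph{globular} if $n\le 1$, or if $X_0$ is constant and every $X_b$ is globular. By \eqref{eq:restrict} and induction, $\Phi_n$ is right adjoint to the inclusion of the globular objects. Let $\delta:\Delta^{\times n}\to\Theta_n$ send $(\kk,b)$ to the globular sum with objects $0,\dots,b$ and with hom $\delta(\kk)$ between consecutive objects. Haugseng \cite{H18} proved that $\delta^*$ identifies $\Cat_n$ with the globular objects of $\Seg_n$. We write $\gamma X$ for the $n$-category that corresponds to $\Phi_nX$. The formulas give $\tau_{n-1}\gamma X\simeq\gamma(X(0,-))$.

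For $X=\delta^*C$, the $n$-cubes are the $n$-cells of $C$. The faces in directions $2,\dots,n$ are constant in the first direction, so a shell is a pair of $(n-1)$-cubes with the same shell. By induction, shells are maps $\partial D_n\to C$. In particular the map $\kappa$ of Theorem \ref{thm:completion} is $n$-fully faithful.

\begin{lem}\label{lem:phi}
The map $\Phi_nX\to X$ is $n$-fully faithful. If $X$ is complete, so are $\Phi_nX$ and $\gamma X$.
\end{lem}
\begin{proof}
We reason by induction on $n\ge2$. Since $(\partial\II^n)_0=(\II^n)_0$, the map $c^\flat X\to X$ is $n$-fully faithful by \eqref{eq:restrict}. A map that is $(n-1)$-fully faithful at each level $b$ is $n$-fully faithful. This proves the first claim.

Let $X$ be complete. In the first $n-1$ variables, $c^\flat X$ is a limit of complete objects. In the last one, it is obtained from $X$ by restricting the objects along the degeneracies $X(0,\dots,0)\to X(\kk,0)$, which are monomorphisms. So $c^\flat X$ is complete. The functor $\Phi_{n-1}^\sharp$ preserves completeness in the first $n-1$ variables by induction, and in the last because $\Phi_{n-1}$ preserves limits. Finally, the Segal spaces of cells of $\gamma X$ are the $\Phi_nX(0,\dots,0,-,1,\dots,1)$.
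\end{proof}

\begin{defn}
The \emph{cubes functor} $Q_n:\Cat_\omega\to\Seg_n$ is given by $Q_nC(\kk)=\Map(\langle\kk\rangle,C)$. Its restriction to $\Cat_\omega^c$ has a left adjoint $\Gr$, defined on all presheaves on $\Delta^{\times n}$. A map inverted by $\Gr$ is a \emph{Gray equivalence}.
\end{defn}

Theorem \ref{thm:campion} shows that $\Gr(Y\boxtimes Y')\simeq\Gr Y\otimes\Gr Y'$. It also shows that if $B$ is complete, then $Q_nB$ is complete and each of its slices is $Q_2$ of a complete $2$-category, namely the truncation of an internal hom.

\begin{lem}\label{lem:section}
There is a natural equivalence $\tau_nC\simeq\gamma Q_nC$.
\end{lem}
\begin{proof}
For a strict $A$, collapsing the copies of $A$ at the vertices of $[b]$ maps $A\otimes[b]$ to the chain of $b$ suspensions of $A$ \cite[Appendix B]{AM20}. By iteration we get natural maps $\langle\kk\rangle\to\delta(\kk)$. They give $\delta^*C\to Q_nC$, and hence $\tau_nC\to\gamma Q_nC$. The composite $D_n\to\square^n\to D_n$ is the identity, so \eqref{eq:top} shows that $\delta^*C\to Q_nC$ is $n$-fully faithful. By Lemma \ref{lem:phi}, so is $\tau_nC\to\gamma Q_nC$. By induction on $n$ this map is an equivalence after applying $\tau_{n-1}$. It is therefore an equivalence.
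\end{proof}

\subsection{Cubical \texorpdfstring{$\omega$}{omega}-categories}

\begin{defn}
A monotone map
\[
f=(f_1,\dots,f_m):[k_1]\times\dots\times[k_n]\to[l_1]\times\dots\times[l_m]
\]
is \emph{ordered} if $i<i'$ whenever $j<j'$, $f_j$ depends on the $i$-th variable and $f_{j'}$ depends on the $i'$-th. Let $\GG$ be the category of finite sequences of natural numbers and ordered maps. It is monoidal under concatenation, and inserting a zero in a sequence gives an isomorphic object. Let $\GG_n$ be the full subcategory of sequences of length at most $n$.

For a presheaf $X$ on $\GG$ or $\GG_n$, let $X^n$ be its restriction to $\Delta^{\times n}$. A \emph{cubical $\omega$-category with connections} is a presheaf $X$ on $\GG$ such that every $X^n$ is an $n$-uple Segal space. It is \emph{complete} if every $X^n$ is. These form $\Cub_\omega=\lim_n\Cub_n$, where $\Cub_n$ is defined in the same way from $\GG_n$.
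\end{defn}

\begin{ex}
The maps $[0]\to[1]$, $[1]\to[0]$ and $[1]\to[2]$ give faces, degeneracies and compositions. The maps $\min,\max:[1]\times[1]\to[1]$ give $\Gamma^+$ and $\Gamma^-$. The other monotone maps to a single $[l]$ play the role of the thin cells of \cite{H05}. The diagonal $[1]\to[1]\times[1]$ is not ordered, so $\GG$ contains neither the paths across a square nor the folding maps.
\end{ex}

A monotone map $[k_1]\times\dots\times[k_n]\to[l]$ is the effect on objects of a unique $\omega$-functor $\langle\kk\rangle\to[l]$, because $[l]$ is a poset. An ordered map with $m\ge1$ is a product of $m$ such maps, for some division of the variables into consecutive blocks, possibly empty. We send it to the tensor product of the corresponding $\omega$-functors. The only choice concerns the variables on which the map does not depend, and the result factors through the projection that deletes them, so the choice is irrelevant. Uniqueness gives compatibility with composition. Thus $\kk\mapsto\langle\kk\rangle$ is a monoidal functor $\GG\to\Cat_\omega$.

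\begin{defn}
The \emph{cubical nerve} $\lambda:\Cat_n\to\Cub_n$, for $n\le\omega$, is given by $\lambda C(\kk)=\Map(\langle\kk\rangle,C)$. For finite $n$ and $X\in\Cub_n$ we put $\gamma X=\gamma(X^n)$.
\end{defn}

We have $(\lambda C)^n=Q_nC$, so $\gamma\lambda\simeq\id$ by Lemma \ref{lem:section}.

\section{Folding in multiple Segal spaces}\label{sec:folding}

We now compare an $n$-uple Segal space $X$ with $\Phi_nX$. Section \ref{subsec:companions} treats the case $n=2$, and Section \ref{subsec:connections} reduces the general case to it. Completeness of $X$ is not assumed until Section \ref{subsec:cubes}.

\subsection{Companions}\label{subsec:companions}

Let $E$ be a double Segal space, and call its first direction vertical. Then $E_0$ is the Segal space of vertical arrows, while $E_1$ has the horizontal arrows as objects and the squares as arrows. Composites are written in diagrammatic order. We write $\alpha/\beta$ and $\alpha|\beta$ for vertical and horizontal composites of squares, and $1_f$ for the identity square on an arrow $f$. The space of squares with left side $u$, top $h$, bottom $k$ and right side $v$ is denoted $E\langle u,h,k,v\rangle$.

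\begin{defn}
A horizontal arrow $\bar v$ is a \emph{companion} of a vertical arrow $v$ if there are squares $\eta\in E\langle1,1,\bar v,v\rangle$ and $\varepsilon\in E\langle v,\bar v,1,1\rangle$ with $\eta/\varepsilon\simeq1_v$ and $\eta|\varepsilon\simeq1_{\bar v}$. We say that $E$ \emph{has companions} if every vertical arrow has one.
\end{defn}

In $Q_2[1]$, the squares $\min$ and $\max$ form such a pair. The following result collects the case $n=1$ of the effectivity theorem of \cite{Lou25} and Propositions 3.4.22 and 3.4.23 there.

\begin{thm}[Loubaton]\label{thm:loubaton}
\leavevmode
\begin{enumerate}
\item If $E$ is vertically complete and has companions, then $E_0\to\Gr E$ is surjective on objects and $E\to(Q_2\Gr E)|_{E_0}$ is an equivalence.
\item If $A\in\Cat_1^c$, $B\in\Cat_2^c$ and $A\to B$ is surjective on objects, then $\Gr((Q_2B)|_A)\to B$ is an equivalence.
\item The functor $Q_2:\Cat_2^c\to\Seg_2$ is fully faithful. Its image consists of the complete $E$ that have companions and in which every horizontal arrow is a companion.
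\end{enumerate}
\end{thm}

The next lemma is the standard universal property of companions.

\begin{lem}\label{lem:paste}
Let $\bar v$ be a companion of $v$. Pasting $1_h|\eta$ on top and pasting $\varepsilon|1_k$ below give equivalences
\[
E\langle u,h\bar v,k,w\rangle\to E\langle u,h,k,vw\rangle,\qquad
E\langle w,h,\bar vk,u\rangle\to E\langle wv,h,k,u\rangle .
\]
In other words, for the map $E_1\to E_0\times E_0$, the square $1_h|\eta$ is cocartesian and $\varepsilon|1_k$ is cartesian.
\end{lem}
\begin{proof}
For the first map, pasting $\varepsilon/1_w$ on the right gives a map in the other direction. By interchange, the two composites send $\beta$ and $\alpha$ to
\[
(1_h|\eta|\varepsilon)/(\beta|1_w)\qquad\text{and}\qquad(1_h/\alpha)|(\eta/\varepsilon/1_w).
\]
Each is the composition with a square equivalent to an identity, and so is an equivalence. The second map is dual.
\end{proof}

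\begin{prop}\label{prop:dim2}
Suppose that $E$ has companions.
\begin{enumerate}
\item A map $f:E\to E'$ in $\Seg_2$ is $2$-fully faithful if and only if $\Phi_2f$ is.
\item The map $\Phi_2E\to E$ is a Gray equivalence.
\end{enumerate}
\end{prop}
\begin{proof}
Lemma \ref{lem:paste} gives $E\langle u,h,k,v\rangle\simeq E\langle1,h\bar v,\bar uk,1\rangle$, compatibly with $f$ since $f$ preserves companions. The spaces $E\langle1,h,k,1\rangle$ are exactly the spaces of squares with a given shell in $\Phi_2E$. This proves (1).

For (2), say that a map $q$ of Segal spaces \emph{lifts isomorphisms} if every invertible arrow out of $q(x)$ is the image of an invertible arrow out of $x$. Completion preserves pullbacks along such a map. Indeed, the comparison map is fully faithful because completion is, and it is essentially surjective by the lifting property.

Cartesian and cocartesian lifts of invertible arrows are invertible. By Lemma \ref{lem:paste}, we can therefore lift an isomorphism $(1,v)$ along $E_1\to E_0\times E_0$. We can also lift $(u,1)$, by inverting a cartesian lift of $(u^{-1},1)$. So this map lifts isomorphisms. By the Segal condition, so does $E_b\to E_0^{b+1}$ for every $b$.

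Let $\hat E_b$ be the completion of $E_b$, and let $S=E(0,0)$. By the above, $\hat E$ is a double Segal space, and the levelwise completion of $\Phi_2E=E|_S$ is $\hat E|_S$. Moreover $\hat E$ has companions, since all its vertical arrows come from $E$. Levelwise completions are Gray equivalences, so it remains to treat $\hat E|_S\to\hat E$. Put $B=\Gr\hat E$. By Theorem \ref{thm:loubaton}(1), the map $S\to B$ is surjective on objects and $\hat E|_S\simeq(Q_2B)|_S$. By Theorem \ref{thm:loubaton}(2), $\Gr(\hat E|_S)\to B$ is an equivalence.
\end{proof}

\subsection{Connections and folding}\label{subsec:connections}

The bisimplicial set $Q_2[k]$ consists of the monotone maps $[a]\times[b]\to[k]$, and contains $\Delta[k]\boxtimes\Delta[0]$. Let $X\in\Seg_n$ and $1\le i<n$. For each $i$-slice $E$ of $X$ we have a restriction map $\Map(Q_2[k],E)\to E(k,0)$. As $k$ and the slice vary, these form a map $\rho_iX$ of presheaves on $\Delta^{\times(n-1)}$.

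\begin{defn}
An \emph{$i$-connection} on $X$ is a section of $\rho_iX$. Let $\K_n^i$ be the $\infty$-category of $n$-uple Segal spaces equipped with an $i$-connection. We say that $X$ \emph{has connections} if it has an $i$-connection for each $i$. No compatibility between different $i$ is required.
\end{defn}

If $X$ has an $i$-connection, its $i$-slices have companions. If all $i$-slices are in $Q_2(\Cat_2^c)$, then $\rho_iX$ is an equivalence by Theorem \ref{thm:loubaton}(3). Limits in $\K_n^i$ are computed in $\Seg_n$, since $\rho_i$ preserves limits. For $i\le n-2$, an object of $\K_n^i$ is a Segal object in $\K_{n-1}^i$. We say that an augmented functor \emph{lifts} to $\K_n^i$ if it lifts together with its augmentation to an augmented functor on $\K_n^i$.

\begin{lem}\label{lem:lift}
\leavevmode
\begin{enumerate}
\item The functor $c$ lifts to $\K_n^i$.
\item If $F$ lifts to $\K_{n-1}^i$, then $F^\sharp$ and $F^\flat$ lift to $\K_n^i$.
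\item For any augmented functor $F$ on $\Seg_{n-1}$, the functor $F^\flat$ lifts to $\K_n^{n-1}$.
\end{enumerate}
\end{lem}
\begin{proof}
For a constant $Y$ the map $\rho_iY$ is an equivalence between constant presheaves, so $Y$ has a unique $i$-connection. A map out of a constant presheaf is determined at $(0,\dots,0)$, where $\rho_iX$ is always an equivalence. So every map $Y\to X$ preserves $i$-connections in a unique way, which gives (1). For (2), apply the formulas that define $F^\sharp$ and $F^\flat$ to Segal objects in $\K_{n-1}^i$. For (3), the target of $\rho_{n-1}X$ is $X_0$. By \eqref{eq:restrict}, $\rho_{n-1}(X|_A)$ is the base change of $\rho_{n-1}X$ along $A\to X_0$, so sections pull back.
\end{proof}

\begin{prop}\label{prop:chain}
For $n\ge1$ there are maps of augmented functors on $\Seg_n$
\[
\Phi_n=F_0\to F_1\to\dots\to F_N=\id
\]
such that for each $1\le t\le N$ there is an index $1\le i<n$ with the following properties:
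\begin{enumerate}
\item[(a)] the map $\psi_iF_{t-1}\to\psi_iF_t$ is an equivalence;
\item[(b)] both $F_{t-1}$ and $F_t$ lift to $\K_n^i$.
\end{enumerate}
\end{prop}
\begin{proof}
For $n=1$ take $N=0$. Let $n\ge2$, and let $F_0\to\dots\to F_N$ be the sequence for $n-1$. The map $c\to\id$ on $\Seg_{n-1}$ factors through $F_0=\Phi_{n-1}$, since constant objects are globular. We take the sequence
\[
\Phi_n=F_0^\sharp c^\flat\to\dots\to F_N^\sharp c^\flat=c^\flat\longrightarrow F_0^\flat\to\dots\to F_N^\flat=\id .
\]
For the steps $F_{t-1}^\sharp c^\flat\to F_t^\sharp c^\flat$ and $F_{t-1}^\flat\to F_t^\flat$, keep the index $i\le n-2$ of $F_{t-1}\to F_t$. Property (a) holds because $\psi_i$ acts on each level $b$ separately and preserves limits. Property (b) follows from parts (1) and (2) of Lemma \ref{lem:lift}.

For the middle step $c^\flat\to\Phi_{n-1}^\flat$, take $i=n-1$. Property (b) is Lemma \ref{lem:lift}(3). For $\kk$ of length $n-2$ we have
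\[
\psi_{n-1}(X|_A)(\kk,a,b)=X(\kk,a,b)\times_{X(\kk,a,0)^{b+1}}A(\kk,0)^{b+1},
\]
which depends on $A$ only through $A_0$. The map $cY\to\Phi_{n-1}Y$ is an equivalence at level $0$, so (a) holds.
\end{proof}

\begin{cor}\label{cor:fold}
Let $Z\in\Seg_n$ have connections.
\begin{enumerate}
\item A map $f:Z\to Z'$ in $\Seg_n$ is $n$-fully faithful if $\gamma f$ is.
\item If all slices of $X\in\Seg_n$ are in $Q_2(\Cat_2^c)$, then $\Map(Z,X)\to\Map(\gamma Z,\gamma X)$ is an equivalence.
\end{enumerate}
\end{cor}
\begin{proof}
(1) Fix $i$. For $Y\in\Seg_n$, let $E_Y$ and $E_Y^\partial$ be the double Segal spaces obtained by evaluating the variables other than $i$ and $i+1$ at $\II^{n-2}$ and at $\partial\II^{n-2}$. A map $g:Y\to Y'$ is $n$-fully faithful if and only if
\[
E_Y\to E_{Y'}\times_{E_{Y'}^\partial}E_Y^\partial
\]
is $2$-fully faithful. Suppose that $Y$ has an $i$-connection. Since $\Phi_2$ preserves limits, Proposition \ref{prop:dim2}(1) shows that $g$ is $n$-fully faithful if and only if $\psi_ig$ is. By Proposition \ref{prop:chain}, $F_{t-1}f$ is therefore $n$-fully faithful if and only if $F_tf$ is. Now let $t$ go from $1$ to $N$.

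(2) Consider $F_{t-1}Z\to F_tZ$, with its index $i$. On each $i$-slice, this is a map between double Segal spaces with companions that is inverted by $\Phi_2$. By Proposition \ref{prop:dim2}(2) it is a Gray equivalence. The space of maps into $X$ is a limit of spaces of maps from $i$-slices to $i$-slices of $X$. So $\Map(F_tZ,X)\simeq\Map(F_{t-1}Z,X)$. Hence $\Map(Z,X)\simeq\Map(\Phi_nZ,X)\simeq\Map(\Phi_nZ,\Phi_nX)$.
\end{proof}

\subsection{The cubes functor}\label{subsec:cubes}

Let $\Seg_n^{cc}\subseteq\Seg_n$ be spanned by the complete objects such that, in each slice, every vertical arrow has a companion and every horizontal arrow is a companion.

\begin{thm}\label{thm:cubes}
The functor $Q_n:\Cat_n^c\to\Seg_n^{cc}$ is an equivalence, with inverse $\gamma$.
\end{thm}
\begin{proof}
By Theorem \ref{thm:loubaton}(3), a complete object is in $\Seg_n^{cc}$ if and only if its slices are in $Q_2(\Cat_2^c)$. So $Q_n$ takes values in $\Seg_n^{cc}$, and the objects of $\Seg_n^{cc}$ have connections. The functor $\gamma$ sends $\Seg_n^{cc}$ to $\Cat_n^c$ by Lemma \ref{lem:phi}, and is fully faithful there by Corollary \ref{cor:fold}(2). Finally $\gamma Q_n\simeq\id$ by Lemma \ref{lem:section}.
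\end{proof}

\section{Cubical and globular \texorpdfstring{$(\omega,p)$}{(omega,p)}-categories}\label{sec:equivalence}

In Section \ref{subsec:equivalence} we prove that $\lambda$ is an equivalence. The idea is to map a cubical $n$-category to the nerve of a complete one, and to recover it from this map and its part of dimension less than $n$. Section \ref{subsec:invertibility} then compares the two notions of invertibility.

\subsection{The equivalence}\label{subsec:equivalence}

For $\bl\in\GG$, let $Y_n(\bl)$ be the presheaf of sets $\kk\mapsto\GG(\kk,\bl)$ on $\Delta^{\times n}$. For a sequence of length one, $Y_n(l)=Q_n[l]$.

\begin{lem}\label{lem:hasconn}
If $X\in\Cub_n$, then $X^n$ has connections.
\end{lem}
\begin{proof}
Let $\bl=(l_1,\dots,l_{n-1})$. Taking products of monotone maps gives a map, natural in $\bl\in\Delta^{\times(n-1)}$,
\[
\Delta[l_1]\boxtimes\dots\boxtimes Q_2[l_i]\boxtimes\dots\boxtimes\Delta[l_{n-1}]\to Y_n(\bl).
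\]
An element of $X(\bl)$ gives a map $Y_n(\bl)\to X^n$, which we restrict along it. By the Yoneda lemma this is a section of $\rho_iX^n$.
\end{proof}

The next proposition says that a map into a complete nerve automatically respects all the operations of $\GG_n$.

\begin{prop}\label{prop:key}
For every presheaf $X$ on $\GG_n$ and every $B\in\Cat_n^c$, the restriction map $\Map(X,\lambda B)\to\Map(X^n,Q_nB)$ is an equivalence.
\end{prop}
\begin{proof}
Both sides send colimits in $X$ to limits, so we may assume that $X$ is represented by $\bl=(l_1,\dots,l_m)$. We must show that the canonical map $\Gr Y_n(\bl)\to\langle\bl\rangle$ is an equivalence for all $n\ge m$. We reason by induction on $m$. The case $m=0$ is trivial. For $m=1$ the map is the counit $\Gr Q_n[l]\to[l]$, which is an equivalence by Theorem \ref{thm:cubes}.

Let $m\ge2$ and write $\bl=(\bl',l)$. For $0\le r\le n$, let $Z_r\subseteq Y_n(\bl)$ consist of the maps $(f',f_m)$ such that $f'$ depends only on the first $r$ variables and $f_m$ only on the others. Put $W_r=Z_r\cap Z_{r+1}$. Then
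\[
Z_r=Y_r(\bl')\boxtimes Y_{n-r}(l),\qquad W_r=Y_r(\bl')\boxtimes\Delta[0]\boxtimes Y_{n-r-1}(l).
\]
For each ordered map, the indices $r$ such that it lies in $Z_r$ form a non-empty interval. So $Y_n(\bl)$ is the colimit, in presheaves of spaces, of
\[
Z_0\leftarrow W_0\to Z_1\leftarrow\dots\to Z_{n-1}\leftarrow W_{n-1}\to Z_n .
\]
For $r\le n-2$, both $Y_{n-r-1}(l)$ and $Y_{n-r}(l)$ are sent to $[l]$ by $\Gr$, so $W_r\to Z_r$ is a Gray equivalence. Since $n-1\ge m-1$, both $Y_{n-1}(\bl')$ and $Y_n(\bl')$ are sent to $\langle\bl'\rangle$ by induction, so $W_{n-1}\to Z_n$ is a Gray equivalence. Hence
\[
\Gr Y_n(\bl)\simeq\Gr Z_{n-1}\simeq\langle\bl'\rangle\otimes[l],
\]
and this equivalence is the canonical map.
\end{proof}

Let $j:\GG_{n-1}\to\GG_n$ be the inclusion, $j^*$ the restriction and $j_*$ its right adjoint on presheaves. A map $f$ in $\Cub_n$ is called $n$-fully faithful if $f^n$ is.

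\begin{lem}\label{lem:cosk}
If $f:X\to Y$ in $\Cub_n$ is $n$-fully faithful, then $X\simeq Y\times_{j_*j^*Y}j_*j^*X$.
\end{lem}
\begin{proof}
Let $\kk$ have length $n$. The non-constant coordinates of an ordered map depend on disjoint non-empty sets of variables. So every map from an object of $\GG_{n-1}$ to $\kk$ has a constant coordinate. For a non-empty $S\subseteq\{1,\dots,n\}$, the maps whose coordinates in $S$ are constant form a coproduct of representable presheaves on $\GG_{n-1}$, indexed by $\prod_{i\in S}[k_i]$. A finite union of subpresheaves is the colimit of their intersections. It follows that $j_*j^*X(\kk)=\Map(P,X^n)$, where
\[
P\to\Delta[k_1]\boxtimes\dots\boxtimes\Delta[k_n]
\]
is the external pushout-product of the inclusions $\{0,\dots,k_i\}\to\Delta[k_i]$ of the vertices. Each of these is a composite of pushouts of $\partial\Delta[1]\to\Delta[1]$, followed by a spine inclusion. So their pushout-product is a composite of pushouts of $\partial\II^n\to\II^n$ and of maps to which all $n$-uple Segal spaces are local. It is thus left orthogonal to $f^n$, which is the claim at $\kk$.
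\end{proof}

\begin{thm}\label{thm:equivalence}
For all $n\le\omega$, the functor $\lambda:\Cat_n\to\Cub_n$ is an equivalence.
\end{thm}
\begin{proof}
The case $n=\omega$ follows from the others by passing to the limit, and $n=0$ is trivial. Let $n\ge1$ and assume the result for $n-1$, so that $\gamma:\Cub_{n-1}\to\Cat_{n-1}$ is an equivalence. Recall that $\gamma\lambda\simeq\id$ and $\tau_{n-1}\gamma\simeq\gamma j^*$. By Lemma \ref{lem:hasconn} and Corollary \ref{cor:fold}(1), a map $f$ in $\Cub_n$ is $n$-fully faithful if $\gamma f$ is.

First, $\gamma$ is conservative. If $\gamma f$ is an equivalence, then $j^*f$ is one by induction and $f$ is $n$-fully faithful. So $f$ is an equivalence by Lemma \ref{lem:cosk}.

Next, $\lambda$ is essentially surjective. Let $X\in\Cub_n$ and $A=\gamma X$, and take $\kappa:A\to B$ as in Theorem \ref{thm:completion}. By Proposition \ref{prop:key} and Corollary \ref{cor:fold}(2), there is a map $\phi:X\to\lambda B$ with $\gamma\phi\simeq\kappa$. The map $\lambda\kappa:\lambda A\to\lambda B$ has the same image under $\gamma$. So $\phi$ and $\lambda\kappa$ are both $n$-fully faithful. By induction, $j^*X$ and $j^*\lambda A$ are equivalent over $j^*\lambda B$. Lemma \ref{lem:cosk} now gives $X\simeq\lambda A$.

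The rest is formal. The functor $\gamma$ between presentable $\infty$-categories preserves limits and filtered colimits, so it has a left adjoint $L$. Let $\eta:A\to\gamma LA$ be the unit, and let $\theta:LA\to\lambda A$ be adjoint to $A\simeq\gamma\lambda A$, so that $\gamma\theta\circ\eta\simeq\id$. Since $LA$ is in the image of $\lambda$, applying $\lambda$ to $\eta$ gives $\sigma:\lambda A\to LA$ with $\gamma\sigma\simeq\eta$. Then $\gamma(\theta\sigma)\simeq\id$, so $\theta\sigma$ is an equivalence. The map $\sigma\theta$ is adjoint to $\gamma\sigma\circ\gamma\theta\circ\eta\simeq\eta$, so it is the identity. Hence $\theta$ and $\eta$ are equivalences. Thus $L$ is fully faithful with a conservative right adjoint. So $\gamma$ is an equivalence, and its section $\lambda$ is one too.
\end{proof}

\begin{remq}\label{rem:KN}
Let $\mathbf{Grid}\subseteq\Cat_\omega$ be the full subcategory on the $\langle\kk\rangle$, and let $r$ be restriction of presheaves along $\GG\to\mathbf{Grid}$. For a presheaf $Y$ on $\mathbf{Grid}$, the realisations of $rY$ and of $Y$ in $\Cat_\omega$ agree. Indeed, both preserve colimits in $Y$, and they agree on representables because $\lambda$ is fully faithful. So the counit of the nerve adjunction for $\mathbf{Grid}$ is invertible. The unit at a Segal presheaf $Y$ is invertible too, since $r$ is conservative and sends it to the unit at $rY$. This recovers the equivalence of \cite{KN26} between $\Cat_\omega$ and Segal presheaves on $\mathbf{Grid}$.
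\end{remq}

\subsection{Invertibility}\label{subsec:invertibility}

Let $X\in\Seg_n$ and $1\le i\le n$. Evaluating the variables other than the $i$-th at $\II^{n-1}$ and at $\partial\II^{n-1}$ gives a map of Segal spaces $S_X\to S_X^\partial$. The following definition is that of \cite{L16}, in the form of condition (2) of Proposition 4.1.2 there.

\begin{defn}\label{def:invertible}
An $n$-cube of $X$ is \emph{$R_i$-invertible} if it is an invertible arrow of $S_X$. It has an \emph{$R_i$-invertible shell} if its image in $S_X^\partial$ is invertible, that is, if all its faces that contain direction $i$ are invertible in that direction.

An object $X$ of $\Cub_\omega$ is a \emph{cubical $(\omega,p)$-category} if, for all $n>p$ and $1\le i\le n$, every $n$-cube with an $R_i$-invertible shell is $R_i$-invertible.
\end{defn}

\begin{prop}\label{prop:invertible}
Let $C\in\Cat_\omega$ and $n\ge1$. The following are equivalent:
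\begin{enumerate}
\item Every $n$-cell of $C$ is invertible.
\item For all $i$, every $n$-cube of $Q_nC$ with an $R_i$-invertible shell is $R_i$-invertible.
\item Every $n$-cube of $Q_nC$ with an $R_1$-invertible shell is $R_1$-invertible.
\end{enumerate}
\end{prop}
\begin{proof}
If $X\to Y$ is $n$-fully faithful, then $S_X\to S_Y\times_{S_Y^\partial}S_X^\partial$ is fully faithful. So a cube of $X$ with an $R_i$-invertible shell is $R_i$-invertible as soon as its image in $Y$ is.

Clearly (2) implies (3). For $i=1$ and $X=\delta^*C$, the Segal space $S_X^\partial$ is constant and $S_X$ is the Segal space of $(n-1)$-cells and $n$-cells. Applying the observation to $\delta^*C\to Q_nC$ shows that (3) implies (1).

Assume (1), and take $\kappa:\tau_nC\to B$ as in Theorem \ref{thm:completion}. By \eqref{eq:top}, $Q_n\kappa$ is $n$-fully faithful, so it suffices to prove (2) for $X=Q_nB$. All $n$-cells of $B$ are invertible and $B$ is complete. So $B$ is local for $D_n\to D_{n-1}$, and hence for its two sections.

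Let $P$ be the pushout in $\Cat_\omega$ that collapses, along direction $i$, the faces of $\square^n$ that contain this direction. Then $\Map(P,B)$ is the space of arrows of $S_X$ with degenerate image in $S_X^\partial$. The same collapse turns $\partial\square^n$ into
\[
W=\square^{n-1}\sqcup_{\partial\square^{n-1}}\square^{n-1}\simeq\square^{n-1}\sqcup_{D_{n-1}}\partial D_n ,
\]
where $\partial D_n$ picks the two top cells. By Theorem \ref{thm:campion}(2), $W$ is the strong Steiner category obtained by doubling the top cell of $\square^{n-1}$. By \eqref{eq:top}, $P\simeq W\sqcup_{\partial D_n}D_n$.

We claim that this last attaching map also picks the two top cells of $W$. It is enough to compare tables of chains. In degree $n-1$, the source and the target of the top cell of $\square^n$ each contain exactly one of the two faces transverse to direction $i$, and the other faces vanish in $W$. In lower degrees the chains of $W$ are those of $\square^{n-1}$, and the degeneracy $\square^n\to\square^{n-1}$ sends the top cell to the identity of the top cell. This proves the claim.

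Thus $P\simeq\square^{n-1}\sqcup_{D_{n-1}}D_n$. So restriction to one end, $\Map(P,B)\to\Map(\square^{n-1},B)$, is an equivalence, and so is its section given by degeneracy. An arrow of $S_X$ with degenerate image in $S_X^\partial$ is therefore degenerate. As $S_X^\partial$ is complete, this proves (2).
\end{proof}

\begin{thm}\label{thm:main}
For every $p\in\NN\cup\{\omega\}$, the functor $\lambda$ restricts to an equivalence from globular $(\omega,p)$-categories to cubical $(\omega,p)$-categories with connections. It preserves and reflects completeness. On set-valued objects it is the equivalence of \cite{ABS02} and \cite{L16}.
\end{thm}
\begin{proof}
The first claim follows from Theorem \ref{thm:equivalence} and Proposition \ref{prop:invertible}. If $C$ is complete, so is each $Q_nC$. The converse follows from Lemmas \ref{lem:phi} and \ref{lem:section}.

An equivalence preserves $0$-truncated objects, which on both sides are the set-valued ones. For a strict $C$, the cubes of $\lambda C$ with their faces, degeneracies, connections and compositions form the cubical nerve of \cite{ABS02}. That nerve is an equivalence by \cite{ABS02}, which we use only here. So the set-valued objects of $\Cub_\omega$ are the strict cubical $\omega$-categories with connections, and Definition \ref{def:invertible} becomes that of \cite{L16}.
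\end{proof}

\section{Cubical categories without connections}\label{sec:without}

We now forget the connections. Section \ref{subsec:property} shows that nothing is lost in the complete case, and Section \ref{subsec:gray} restates this as a universal property.

\subsection{Connections are a property}\label{subsec:property}

Let $\OO$ be the category of the sets $\underline n=\{1,\dots,n\}$, for $n\ge0$, and increasing injections. An injection $\iota:\underline m\to\underline n$ gives $\iota^*:\Seg_n\to\Seg_m$, by setting to $0$ the variables outside its image.

\begin{defn}
A \emph{cubical $\omega$-category without connections} is an object of $\Cub^0=\lim_{\OO^{\op}}\Seg_n$. It is a family $X^n\in\Seg_n$ with coherent equivalences $\iota^*X^n\simeq X^m$. Completeness and $(\omega,p)$-categories are defined as before.

For $1\le i\le n$, an $n$-cube $x$ is both a vertical and a horizontal arrow of the $i$-slice $X^{n+1}(1,\dots,1,-,-,1,\dots,1)$. We say that $X$ \emph{admits connections} if, for all $x$ and $i$, the horizontal $x$ is a companion of the vertical $x$.
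\end{defn}

A set-valued object of $\Cub^0$ is a cubical set with compositions that satisfies those axioms of \cite{ABS02} in which no $\Gamma$ occurs. The functors $Q_n$ assemble into $Q:\Cat_\omega\to\Cub^0$, which is $\lambda$ with the connections forgotten.

\begin{thm}\label{thm:property}
For every $p\in\NN\cup\{\omega\}$, the functor $Q$ is an equivalence from complete globular $(\omega,p)$-categories to the full subcategory of $\Cub^0$ spanned by the complete $(\omega,p)$-categories that admit connections.
\end{thm}
\begin{proof}
By Proposition \ref{prop:invertible} it suffices to treat $p=\omega$. For $B$ complete, $QB$ is complete and admits connections, given by $\min$ and $\max$. Conversely, let $X$ be complete and admit connections. Its slices with the other variables equal to $1$ are in $Q_2(\Cat_2^c)$ by Theorem \ref{thm:loubaton}(3). By the Segal condition, every slice is a limit of such slices. Since $Q_2$ is a fully faithful right adjoint, its image is closed under limits. So $X^n\in\Seg_n^{cc}$ for all $n$.

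By Theorem \ref{thm:cubes} and the equivalences $\iota^*Q_n\simeq Q_m$, the functors $\iota^*$ preserve these subcategories. It remains to show that $Q:\Cat_\omega^c\to\lim_{\OO^{\op}}\Seg_n^{cc}$ is an equivalence.

The functor $\tau_n:\Cat_\omega^c\to\Cat_n^c$ has a fully faithful left adjoint, so it is a localisation. By Theorem \ref{thm:cubes}, $Q_n:\Cat_\omega^c\to\Seg_n^{cc}$ is the same localisation. The localisations of a fixed $\infty$-category form a poset, since the space of functors between two of them under it is empty or contractible. So the diagram $\underline n\mapsto\Seg_n^{cc}$ under $\Cat_\omega^c$ is the restriction of the tower $n\mapsto\Cat_n^c$ along the cardinality functor $\OO\to(\NN,\le)$.

This functor is cofinal. By \cite[Theorem 4.1.3.1]{HTT}, we must check that the full subcategory $\OO_{\ge k}$ of sets with at least $k$ elements is weakly contractible. The natural maps $\underline n\to\underline n\sqcup\underline k\leftarrow\underline k$ into the ordinal sum connect its identity functor to a constant one. The limit is therefore $\lim_n\Cat_n^c=\Cat_\omega^c$.
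\end{proof}

Together with Theorem \ref{thm:main}, this shows that a complete object which admits connections extends to $\GG$ in a unique way, up to a contractible space of choices, and that all morphisms respect these extensions.

\begin{ex}\label{ex:sharp}
Without completeness, $Q$ is not full, even on strict $\omega$-categories. Let $M$ be a non-zero abelian group. Let $C$ have one object, one $1$-cell, the group $M$ of $2$-cells, and exactly one $k$-cell between any two parallel $(k-1)$-cells for $k\ge3$. There is a single functor $[1]\to C$.

By \eqref{eq:top}, every shell of dimension at least $3$ in $QC$ has a unique filler. So a map $Q[1]\to QC$ is the same as a map of the parts of dimension at most $2$. The only non-degenerate squares of $Q[1]$ are $\min$ and $\max$, and the only relations are that their two composites are degenerate. Each $m\in M$ thus gives a map, which sends $\min$ to $m$ and $\max$ to $-m$.
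\end{ex}

\subsection{A universal property of the Gray tensor product}\label{subsec:gray}

\begin{defn}
Let $\mathcal V$ be a presentably monoidal $\infty$-category. An \emph{interval} in $\mathcal V$ is a cosimplicial object $I^\bullet$, with an equivalence between $I^0$ and the unit, such that $\Map(I^\bullet,v)$ is a complete Segal space for every $v\in\mathcal V$.

The identity of $I^1$ is both a vertical and a horizontal arrow of the double Segal space $\Map(I^\bullet\otimes I^\bullet,I^1)$. We say that $I^\bullet$ \emph{admits connections} if the second is a companion of the first.
\end{defn}

The condition asks for two maps $I^1\otimes I^1\to I^1$ with the faces of $\min$ and $\max$ that satisfy the two cancellation laws up to homotopy.

\begin{thm}\label{thm:gray}
Restriction to $\Delta$ is an equivalence from the space of colimit-preserving monoidal functors $(\Cat_\omega^c,\otimes)\to\mathcal V$ to the space of intervals in $\mathcal V$ that admit connections.
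\end{thm}
\begin{proof}
An interval is the same as a colimit-preserving functor $\Cat_1^c\to\mathcal V$ with an identification of the image of $[0]$ with the unit. This is a map of $\mathbb E_0$-algebras in the $\infty$-category $\mathrm{Pr}^L$ of presentable $\infty$-categories. Let $\mathcal T$ be the free associative algebra on the $\mathbb E_0$-algebra $(\Cat_1^c,[0])$. Then intervals in $\mathcal V$ correspond to colimit-preserving monoidal functors $\mathcal T\to\mathcal V$.

By the formula for free algebras \cite[Section 3.1.3]{HA}, $\mathcal T$ is the colimit over $\OO$ of the tensor powers $(\Cat_1^c)^{\otimes n}$ in $\mathrm{Pr}^L$. The $n$-th power is the $\infty$-category of complete $n$-uple Segal spaces. A colimit in $\mathrm{Pr}^L$ is the limit along the right adjoints, which here are the $\iota^*$. So $\mathcal T$ is the full subcategory of complete objects of $\Cub^0$. The functor $\mathcal T\to\mathcal V$ given by $I^\bullet$ has as right adjoint
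\[
N_I:v\mapsto\big(\kk\mapsto\Map(I^{k_1}\otimes\dots\otimes I^{k_n},v)\big).
\]
For the interval $[\bullet]$ in $\Cat_\omega^c$ this is $Q$, which is fully faithful by Theorem \ref{thm:property}. So $\mathcal T\to\Cat_\omega^c$ is a monoidal localisation. By the universal property of monoidal localisations \cite[Proposition 4.1.7.4]{HA}, the functors in the statement form a union of components of the space of intervals. They correspond to the $I^\bullet$ for which $N_I$ takes values in the image of $Q$, that is, for which every $N_Iv$ admits connections.

If this holds, then taking $v=I^1$ shows that $I^\bullet$ admits connections. Conversely, suppose that $I^\bullet$ admits connections. Every slice of $N_Iv$ has the form $\Map(I^\bullet\otimes I^\bullet,w)$, where $w$ is an internal hom into $v$. The cubes to be tested are the maps $x:I^1\to w$. Composing the two squares of $I^\bullet$ with $x$ makes the horizontal $x$ a companion of the vertical $x$.
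\end{proof}

\end{document}
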